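\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\es}{\emptyset}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

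\begin{document}

\title[The valence of the ray correspondence]{The exact valence of the ray correspondence under renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the filled Julia set of a renormalization of period $k$ of a polynomial $P$ of degree $D$. Let $d_0,\ldots,d_{k-1}$ be the degrees of $P$ along the cycle of $K$, let $q$ be the number of members of this cycle in each connected component of their union, and put $\Delta=q(D-1)-\sum(d_i-1)$. We show:
\begin{itemize}
\item The external rays of $P$ whose accumulation sets lie in $K$ are carried onto the rays of the straightened map by a monotone semiconjugacy $\Pi$ which respects accumulation sets.
\item Each fiber of $\Pi$ has at most $\Delta+2$ elements. It has at most $\Delta+1$ if $\Delta\geq1$ and either $k\leq2$ or $q\geq2$.
\item These bounds are attained for all $D,k,q$ and all $\Delta\geq1$.
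\end{itemize}
For a periodic component of a disconnected filled Julia set, with $m$ critical points off its cycle, the largest possible fiber has $m+1$ elements if $k\leq2$ and $m+2$ if $k\geq3$, whatever the degrees $d_i$ and the hybrid class. This sharpens, and in general corrects, a bound of Petersen and Zakeri.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to determine how many external rays of a polynomial can correspond to a single ray of one of its renormalizations. The question was studied by Petersen and Zakeri \cite{PZ1} for periodic components of disconnected Julia sets. We treat all renormalizations of all polynomials.

We state the results first, leaving background to \S\ref{sec:prelim} and proofs to \S\ref{sec:A}--\S\ref{sec:D}. Let $P$ be a monic polynomial of degree $D\geq2$ with filled Julia set $K_P$, and let $\sigma(\theta)=D\theta$ on $\TT=\RR/\ZZ$. A \emph{renormalization of period $k\geq 1$} is a polynomial-like restriction $f=P^{\circ k}:U\to V$ of degree $d\geq2$ whose filled Julia set $K$ is connected and has $k$ distinct images $K_i=P^{\circ i}(K)$, $i\in\ZZ/k\ZZ$. A \emph{ray} is a smooth or broken external ray $R$ of $P$, and $\Acc(R)=\ov R\sm R$. Let $I\subset\TT$ be the set of angles of the rays with $\Acc(R)\subset K$. Each $\theta\in I$ is the angle of just one such ray, which we call $R^K_\theta$.

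\begin{thmx}[Ray correspondence]\label{A}
The set $I$ is compact and $\sigma^{\circ k}(I)=I$. For every hybrid conjugacy $\varphi$ from $f$ to a monic polynomial $Q$ there is a continuous, finite-to-one, degree $1$ monotone surjection $\Pi:I\to\TT$ such that
$$
\Pi(\sigma^{\circ k}(\theta))=d\,\Pi(\theta)\qquad\text{and}\qquad \varphi(\Acc(R^K_\theta))=\Acc(R^Q_{\Pi(\theta)})
$$
for all $\theta\in I$. Two angles lie in the same fiber of $\Pi$ if and only if their rays converge to the same prime end of $K$.
\end{thmx}

When $K$ is a component of a disconnected $K_P$, this is contained in \cite{PZ1}; see also \cite{LP} and \cite[\S6]{BCLOS}. Levin \cite{L} extended it to renormalizations satisfying his condition (p2), which asks that the rays with a limit point in $K$ meet $\bd U$ only above a fixed positive potential. In both settings $I$ is also the set of angles of the rays with at least one limit point in $K$. We need no such condition, but we say nothing about rays that have limit points both in $K$ and outside it.

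Our main concern is the \emph{valence}
$$
\val(K)=\sup_{\tau\in\TT}\#\Pi^{-1}(\tau),
$$
for which \cite{L} gives no explicit bound. Let $d_i$ be the degree of $P$ near $K_i$, so that $d=d_0\cdots d_{k-1}$. Call the connected components of $K_0\cup\cdots\cup K_{k-1}$ \emph{clusters}. Every cluster is made of the same number $q$ of the $K_i$, and $q$ divides $k$. Thus $q=1$ means that the $K_i$ are pairwise disjoint. Define
$$
\Delta=q(D-1)-\sum_{i=0}^{k-1}(d_i-1)\ \geq0.
$$

\begin{thmx}[Valence of $\Pi$]\label{B}
Every renormalization satisfies $\val(K)\leq\Delta+2$. If $\Delta\geq1$, and either $k\leq2$ or $q\geq2$, then $\val(K)\leq\Delta+1$.
\end{thmx}

For instance, the period $3$ renormalization of the airplane polynomial has $\Delta=0$ and valence $2$, while that of the rabbit has $q=3$, $\Delta=2$ and valence $3$. The bounds cannot be lowered for any values of the quantities that appear in them.

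\begin{thmx}[Sharpness]\label{C}
Let $D\geq2$, let $q$ divide $k$, and let $1\leq e<q(D-1)$. There is a postcritically finite polynomial of degree $D$ with a renormalization of period $k$, with cluster size $q$ and $\sum(d_i-1)=e$, whose valence is $\Delta+2$ if $q=1$ and $k\geq3$, and $\Delta+1$ otherwise. If $e\leq D-1$, the degrees $d_i\geq1$ with $\sum(d_i-1)=e$ can be prescribed arbitrarily.
\end{thmx}

The inequality $e\leq D-1$ is automatic unless two of the $K_i$ share a critical point. When it fails, we attain the bound for each value of $e$, but we do not decide which individual sequences $(d_i)$ attain it.

If $K$ is a component of a disconnected $K_P$, then $q=1$ and $\Delta$ is the number $m\geq1$ of critical points off the cycle of $K$, counted with multiplicity. Here the answer is complete.

\begin{thmx}[Periodic components]\label{D}
Let $d_0,\ldots,d_{k-1}$ be positive integers with product $d\geq2$, and suppose $m=D-1-\sum(d_i-1)\geq1$. Among all period $k$ components $K$ of filled Julia sets of degree $D$ polynomials, with degrees $d_i$ along the cycle,
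$$
\max\ \val(K)=\begin{cases}m+1&\text{if }k\leq2,\\ m+2&\text{if }k\geq3.\end{cases}
$$
The maximum is attained by a fiber of smooth rays. Moreover, $f$ can be taken hybrid equivalent to any composition $Q=Q_{k-1}\circ\cdots\circ Q_0$ of monic polynomials of degrees $d_i$ which has connected Julia set.
\end{thmx}

Theorem C of \cite{PZ1} states that $\val(K)\leq D-d+2$ for a component, with strict inequality when $k=1$. That paper shows sharpness for $k=1$ and contains a cubic example of period $3$ and valence $3$. Its proof takes the number of critical points off the cycle to be $D-d$, which is correct exactly when only one $d_i$ exceeds $1$. Otherwise the stated bound fails, even under the assumption $d<D$ made there: for $D=5$ and $(d_0,d_1,d_2)=(2,2,1)$ we have $D-d+2=3$, while Theorem \ref{D} gives a component of valence $4$. The bound $m+2$ for components is what their argument is designed to give, and it should be credited to them. The improvement in period $2$, the extremal examples for all higher periods and all degrees, and the bounds for general renormalizations are the contributions of this paper.

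As in \cite{PZ1}, we bound fibers by following the gaps of $I$, and we look at the shortest gap of each cycle, an idea that comes from the work of Milnor \cite{M3} and Kiwi \cite{K} on orbit portraits. The count itself is made on the circle, with unlinked critical chords. The examples are built from Hubbard trees, and are then disconnected by a perturbation.

\section{Preliminaries}\label{sec:prelim}

General background can be found in \cite{M1} and \cite{DH2}. We write $]a,b[$ for the open counterclockwise arc of $\TT$ from $a$ to $b$, and $|J|$ for the length of an arc $J$. A \emph{gap} of a compact subset of $\TT$ is a component of its complement.

\subsection{Generalized rays}

Let $G$ be the Green's function of $K_P$. Its critical points outside $K_P$ are called \emph{singular points}. Let $\cN$ be the set of angles whose field line from $\infty$ crashes into a singular point. For $\theta\notin\cN$ there is one smooth ray $R_\theta=R^+_\theta=R_\theta^-$. For $\theta\in\cN$ there are two broken rays $R_\theta^+$ and $R_\theta^-$, turning respectively right and left at every singular point. Rays are parametrized by the potential $s>0$, and a \emph{tail} of $R$ is an arc $R(]0,s])$. We use the following facts; see \cite[\S2]{PZ1} and \cite[\S2]{PZ2}, and for (R4) also \cite[\S18]{M1} and \cite{LP}.

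\begin{itemize}
\item[(R1)] $P(R^\pm_\theta(s))=R^\pm_{\sigma(\theta)}(Ds)$. The countable set $\cN$ consists of the angles of the field lines crashing into critical points of $P$ and all their iterated preimages under $\sigma$.
\item[(R2)] $R^+_\theta$ and $R_\theta^-$ are the limits of smooth rays as the angle tends to $\theta$ from above and from below, locally uniformly in $s$. So the rays form a compact cyclically ordered space, in which $R_\theta^-$ immediately precedes $R_\theta^+$ for $\theta\in\cN$, and $R(s)$ is continuous in $(R,s)$.
\item[(R3)] A smooth ray meets no other ray. A non-singular point lies on at most two rays, and if on two, one turns left and the other right. Two rays leaving a singular point of potential $s$ along different field lines enter different components of $\{G<s\}$.
\item[(R4)] A periodic ray lands at a repelling or parabolic periodic point. Conversely, if such a point lies in a non-degenerate component of $K_P$, at least one ray lands there and all the rays landing there are periodic.
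\end{itemize}

By (R3), two distinct rays accumulating on the same component of $K_P$ have distinct angles, and they are either disjoint or have a common tail. In the second case we call them \emph{partners}. Partners have the form $R_a^-,R_b^+$, and no ray with angle in $]a,b[$ accumulates on their component. No three rays have a common tail. If partners have the same image under an iterate of $P$, this image turns both left and right, so it is smooth.

\subsection{The cycle of a renormalization}\label{cycle}

For $0\leq i\leq k$ put $U_i=P^{\circ i}(U)$. For $i<k$, the map $P:U_i\to U_{i+1}$ is proper, and its degree is what we called $d_i$. Since $K$ is completely invariant under $f$ and contains all its critical points, $P:U_i\sm K_i\to U_{i+1}\sm K_{i+1}$ is an unbranched covering, and $K_i$ contains $d_i-1$ critical points of $P$. Pulling $U$ back to $K_i$ by $P^{\circ(k-i)}$ shows that $K_i$ is itself the filled Julia set of a renormalization. We denote by $\cI_i$ the set of rays with $\Acc(R)\subset K_i$ and by $I_i$ the set of their angles, dropping the index when $i=0$.

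If $K_i$ meets $K_j$, then $K_{i+1}$ meets $K_{j+1}$. Hence $K_i$ and $K_j$ lie in the same cluster if and only if $i\equiv j\pmod p$, where $p=k/q$. If $n(c)\leq q$ is the number of indices $i$ with $c\in K_i$, then
\begin{equation}\label{delta}
\Delta=\sum_c\,(q-n(c)),
\end{equation}
summed over the critical points of $P$ with multiplicity.

\section{Proof of Theorem \ref{A}}\label{sec:A}

\subsection{A compact set of rays}

Put $\lambda=D^k$.

\begin{lemma}\label{short}
The diameter of $R([s,\lambda s])$ tends to $0$ as $s\to0$, uniformly over all rays $R$.
\end{lemma}

\begin{proof}
Fix a large $t_0$. Let $\gamma=R([s,\lambda s])$ and choose $n$ with $t=D^ns\in[t_0,Dt_0[$. In the B\"ottcher coordinate, $P^{\circ n}(\gamma)$ is a radial segment. Let $B$ be the box of points with potential in $]t/2,2\lambda t[$ and angle within $1/4$ of that of the segment. Let $B'$ be the component of $P^{-n}(B)$ containing $\gamma$. Each critical orbit visits $B$ a bounded number of times, so $P^{\circ n}:B'\to B$ has bounded degree. The modulus of $B'\sm\gamma$ is therefore bounded below. As $B'$ misses $K_P$, we get $\diam\gamma\leq C\dist(\gamma,K_P)$ with $C$ independent of $R$ and $s$. The right side tends to $0$ with $s$.
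\end{proof}

Choose $h>0$ so that for $t\leq h$ every segment $R([t/\lambda,t])$ has diameter less than $\dist(f^{-1}(\ov U),\bd U)$. Define
$$
\cA=\{R:\ (P^{\circ kn}(R))(]0,h])\subset\ov U\ \text{ for all }n\geq0\}.
$$
This set is compact by (R2), forward invariant under $P^{\circ k}$, and contained in $\cI$. We will see that $\cA=\cI$. The exit potentials used in part (ii) below also appear, for connected Julia sets, in the preprint \cite{R}.

\begin{lemma}\label{good}
Let $R\in\cI$. Then $R\in\cA$ if {\rm(i)} $P^{\circ k}(R)\in\cA$, or if {\rm(ii)} $R$ is periodic. In particular, $\cA$ contains all eventually periodic rays of $\cI$, and $\cA\neq\es$.
\end{lemma}

\begin{proof}
Suppose $t\leq h$ and $(P^{\circ k}(R))(]0,t[)\subset\ov U$. The arc $R(]0,t/\lambda[)$ meets $U$ and maps into $V$, so it lies in $U$, and hence in $f^{-1}(\ov U)$. By the choice of $h$, it follows that $R(]0,t])\subset U$. Taking $t=h$ gives (i). For (ii), let $t$ be the largest number such that $R'(]0,t[)\subset U$ for every $R'$ in the cycle of $R$ under $P^{\circ k}$. If $t\leq h$, we have just shown that $R'(]0,t])\subset U$ for all these rays, against maximality. So $t>h$. Finally, $K$ contains repelling periodic points, so $\cI$ contains periodic rays by (R4).
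\end{proof}

After shrinking $V$, we may assume that $\varphi$ extends to a quasiconformal homeomorphism of $\CC$. Let $\Phi:\CC\sm K\to\CC\sm\ov\DD$ be $\varphi$ followed by the B\"ottcher coordinate of $Q$. Then $\Phi\circ f=\Phi^d$ on $U\sm K$, and $\Phi$ identifies the prime ends of $K$ with the points of $\bd\DD$. The next lemma follows the method of \cite{LP,L}.

\begin{lemma}\label{land}
For each $R\in\cI$ the curve $\Phi(R)$ lands at a point $e^{2\pi i\Pi(R)}$. The map $\Pi$ is monotone of degree $1$ and $\Pi(P^{\circ k}(R))=d\,\Pi(R)$. Its restriction to $\cA$ is continuous and onto $\TT$, and $\varphi(\Acc(R))=\Acc(R^Q_{\Pi(R)})$ for $R\in\cA$.
\end{lemma}

\begin{proof}
For $R\in\cA$ let $L_R(s)$ be a continuous branch of $\log\Phi(R(s))$. By compactness there is a $C$ such that, on $[h/\lambda,h]$, each $L_R$ has real part in $[1/C,C]$ and oscillation at most $C$. On $[h/\lambda^{n+1},h/\lambda^n]$ we have
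$$
d^nL_R(s)\equiv L_{P^{\circ kn}(R)}(\lambda^ns)\pmod{2\pi i},
$$
so there $L_R$ has real part comparable to $d^{-n}$ and oscillation at most $Cd^{-n}$. Hence $\Phi(R(s))$ converges, uniformly in $R\in\cA$, to a point of $\bd\DD$, and $\Pi$ is continuous on $\cA$. The same estimates show that the tails of $\Phi(R)$ and of the radial line at angle $\Pi(R)$ are at finite Hausdorff distance in the hyperbolic metric of $\CC\sm\ov\DD$. So $\varphi(R)$ and $R^Q_{\Pi(R)}$ have the same accumulation set.

Each of the $d$ lifts under $f$ of a short tail of a ray $R\in\cA$ is a tail of a ray that maps onto $R$, and this ray is in $\cA$ by Lemma \ref{good}. Thus the non-empty compact set $\Pi(\cA)$ is backward invariant under $\tau\mapsto d\tau$, so it equals $\TT$.

Any $R\in\cI$ either has a common tail with a ray of $\cA$ or is disjoint from all of them. In the second case $\Phi(R)$ cannot have two limit points on $\bd\DD$, because we can separate them by the landing points of two rays of $\cA$. So $\Phi(R)$ lands in all cases. Monotonicity holds because rays of $\cI$ do not cross, and the functional equation follows from $\Phi\circ f=\Phi^d$.
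\end{proof}

\subsection{The fibers}

All of this applies to every $K_i$. A \emph{fiber} of $\cI_i$ is the set of its rays that converge to a given prime end of $K_i$. We identify it with its set of angles. Distinct fibers span disjoint arcs of $\TT$, so each fiber is linearly ordered.

\begin{lemma}\label{fibers}
$P$ maps each fiber of $\cI_i$ onto a fiber of $\cI_{i+1}$, weakly preserving the order, and each fiber of $\cI_{i+1}$ is the image of $d_i$ fibers. Two rays of a fiber with the same image under an iterate of $P$ are partners. Moreover:
\begin{itemize}
\item[(i)] If $P^{\circ kn}$ maps a fiber to itself, it fixes every ray of that fiber.
\item[(ii)] If a fiber is not eventually periodic, any two of its rays have the same image under some iterate.
\end{itemize}
\end{lemma}

\begin{proof}
In Riemann coordinates outside $K_i$ and $K_{i+1}$, the map $P$ extends across the unit circle as an orientation-preserving local homeomorphism, and covers the circle $d_i$ times. So near a prime end it is injective and preserves the order of disjoint tails. It also preserves the order of partners, since the left-turning one comes first. It maps fibers onto fibers because every lift of a short tail of a ray $R$ is a tail of a preimage of $R$. This proves the first assertions.

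In (i), the orbit of an angle of the fiber under $\sigma^{\circ kn}$ is monotone. It converges to a fixed point of an expanding map, so it is eventually constant. If the angle were not fixed, some ray would be a partner of a fixed ray and would map onto it. The fixed ray would then be both broken and smooth.

In (ii), suppose two rays keep distinct images, and let $\ell_n\in\,]0,1[$ be the length of the arc between their images under $P^{\circ kn}$. Then $\ell_{n+1}\equiv\lambda\ell_n\pmod1$, so $\ell_n\geq1/\lambda$ infinitely often. Only finitely many fibers span such a long arc, so the fiber is eventually periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $R\in\cI$ and choose $R'\in\cA$ in the same fiber. By Lemma \ref{fibers}, either $R$ is eventually periodic, or $R$ and $R'$ have the same image under an iterate of $P^{\circ k}$. In both cases $R\in\cA$ by Lemma \ref{good}. So $\cI=\cA$ is compact, and the angle map $\cI\to I$ is a homeomorphism. By Lemma \ref{fibers}, periodic fibers are finite and every iterate of $P$ is at most two-to-one on a fiber, so all fibers are finite. The remaining claims are in Lemmas \ref{land} and \ref{fibers}.
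\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

\subsection{Dynamics of the gaps}

From now on a \emph{gap} is a gap of one of the sets $I_i$, labeled by its index $i$. We also regard it as the set of rays lying strictly between its two bounding rays in $\cI_i$. This set may include a broken ray whose angle is an endpoint.

The gaps are exactly the arcs $J=\,]a,b[$ between consecutive angles of a fiber. We call $J$ \emph{taut} if $\sigma(a)=\sigma(b)$; in that case $\sigma(a)\notin\cN$, and no other taut gap of the same index shares an endpoint with $J$. If $J$ is not taut, Lemma \ref{fibers} shows that $]\sigma(a),\sigma(b)[$ is a gap of $I_{i+1}$. We call it the \emph{image} of $J$. Its length is congruent to $D|J|$ modulo $1$, and equals $D|J|$ unless $J$ is \emph{major}, that is, $|J|\geq1/D$.

There are finitely many major gaps. So the orbit of every gap either stops at a taut gap or enters a cycle, and every cycle contains a major gap. We call this taut gap or cycle the \emph{fate} of the gap. Let $g$ be the number of fates, that is, the number of taut gaps plus the number of cycles of gaps.

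\begin{lemma}\label{fates}
The gaps between consecutive angles of a fiber have distinct fates. Hence $\val(K)\leq g+1$.
\end{lemma}

\begin{proof}
Two such gaps remain distinct, and in a common fiber, as long as both have images. If they reached the same taut gap at different times, that gap would lie in a periodic fiber. If they entered the same cycle, an iterate would map a fiber to itself without fixing all its gaps. Both contradict Lemma \ref{fibers}(i).
\end{proof}

\subsection{Counting the fates}

By a \emph{ray to a cluster} $X$ we mean a ray of $\cI_j$ for some $K_j\subset X$.

\begin{lemma}\label{face}
If $X$ is a cluster not containing $K_i$, all rays to $X$ lie in one gap $J$ of $I_i$. We say that $J$ \emph{faces} $X$. If $K_j\subset X$, every gap of $I_j$ except the one facing the cluster of $K_i$ is contained in $J$ and is shorter than $J$.
\end{lemma}

\begin{proof}
Suppose two rays to $X$ alternate with two rays of $\cI_i$. If $X$ and $K_i$ lie in the same component of $K_P$, the first pair is disjoint from the second, since partners have the same accumulation set. Joining the pairs through the disjoint continua $X$ and $K_i$ gives a contradiction. Otherwise $X$ and $K_i$ lie in different components of $\{G<s\}$ for small $s$. By (R2) we can replace the four rays by nearby smooth rays entering these components, and we reach the same contradiction. This proves the first claim. The second follows because the uncountable set $\cI_j$ lies in $J$.
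\end{proof}

Call a gap \emph{narrow} if it is periodic, has minimal length in its cycle, and faces no cluster. Call a cycle \emph{exceptional} if one of its shortest gaps faces a cluster. Every other cycle contains a narrow gap.

\begin{lemma}\label{exc}
There is at most one exceptional cycle. It contains exactly one gap $E_i$ of each index $i$. If its shortest gap $E_s$ faces $X$, then $E_j$ faces the cluster of $K_s$ whenever $K_j\subset X$.
\end{lemma}

\begin{proof}
Let $E_s$ be a shortest gap of a cycle, facing $X\supset K_j$. By Lemma \ref{face}, the only gap of $I_j$ that can belong to this cycle is the one facing the cluster of $K_s$. So the cycle has length $k$. Every other cycle contains a different gap of $I_j$, which is shorter than $E_s$. If there were two exceptional cycles, each would thus have a smaller minimal length than the other.
\end{proof}

\begin{proposition}\label{count}
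The number of taut gaps plus the number of narrow gaps is at most $\Delta$.
\end{proposition}

\begin{proof}
We use a standard inequality. If $A_1,\ldots,A_n\subset\TT$ are disjoint, pairwise unlinked, non-empty sets, each sent to a single point by $\sigma$, then
\begin{equation}\label{chords}
\sum(\#A_j-1)\leq D-1.
\end{equation}
Indeed, their convex hulls cut the disk into $1+\sum(\#A_j-1)$ regions, and each region meets the circle in arcs whose total length is a positive multiple of $1/D$.

To each index $i$ we attach sets of three kinds.
\begin{itemize}
\item[(a)] Choose an angle in $I_{i+1}\sm\cN$ which is neither an endpoint of a gap nor the image of one. Take its $d_i$ preimages in $I_i$.
\item[(b)] For each taut gap of $I_i$, take its pair of endpoints.
\item[(c)] For each narrow gap $S=\,]a',b'[$ of $I_{i+1}$, let $T=\,]a,b[$ be its predecessor in its cycle. As $|T|\geq|S|$, the integer $D|T|-|S|$ is positive. Choose $0<u<|S|$ with $a'+u\notin\cN$ and take the pair
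$$
x=a+u/D,\qquad y=b-(|S|-u)/D.
$$
Then $a<x<y<b$ and $\sigma(x)=\sigma(y)=a'+u$.
\end{itemize}
The sets attached to one index are clearly disjoint and unlinked.

In (c), call the rays of $T$ with angles in $[a,x]$, and those with angles in $[y,b]$, the two \emph{collars} of $T$. We claim that $P$ maps the collars into $S$. Only the endpoints need attention. If $T$ contains a ray of angle $a$, this ray is $R_a^+$ and the bounding ray is $R^-_a$. Since $a\in\cN$ is periodic, $a'\in\cN$ as well. So $S$ is bounded by $R^-_{a'}$ and contains $R^+_{a'}=P(R_a^+)$. The endpoint $b$ is treated in the same way.

Let $\cB_i$ be the union of $\cI_i$ and the collars of index $i$. Let $\cB'_i$ be the union of $\cI_i$ and the narrow gaps of $I_i$. We have shown that $P(\cB_i)\subset\cB'_{i+1}$. Suppose $i\not\equiv j\pmod p$. Narrow gaps face no cluster, so by Lemma \ref{face} the gap of $I_{i+1}$ facing the cluster of $K_{j+1}$ contains $\cB'_{j+1}$ and misses $\cB'_{i+1}$. Hence $\cB'_{i+1}\cap\cB'_{j+1}=\es$, and so $\cB_i\cap\cB_j=\es$. These two disjoint sets are obtained from the unlinked sets $\cI_i$ and $\cI_j$ by attaching intervals of rays, so they are unlinked too.

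Every set attached to $i$ consists of angles of rays in $\cB_i$, and is sent by $\sigma$ to the angle of a smooth ray in $\cB'_{i+1}$. Thus the sets attached to $i$ and to $j$ have different images, and are disjoint and unlinked. We may therefore apply \eqref{chords} to all the sets attached to $p$ consecutive indices. Summing over $q$ such blocks, which together cover $\ZZ/k\ZZ$, gives
$$
\sum_{i}(d_i-1)+\#\{\text{taut gaps}\}+\#\{\text{narrow gaps}\}\leq q(D-1).\qedhere
$$
\end{proof}

\begin{corollary}\label{gbound}
We have $g\leq\Delta+1$, and $g\leq\Delta$ if there is no exceptional cycle.
\end{corollary}

With Lemma \ref{fates}, this gives $\val(K)\leq\Delta+2$. It also gives $\val(K)\leq\Delta+1$ when there is only one cluster, and in particular when $k=1$. It remains to deal with the exceptional cycle when $k=2$, $q=1$, and when $q\geq2$. In both cases we write $z_i\in K_i$ for the common landing point of the two periodic rays bounding $E_i$, so that $P(z_i)=z_{i+1}$.

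\subsection{Period two}

\begin{lemma}\label{two}
If $k=2$ and $q=1$, then $g\leq\Delta$.
\end{lemma}

\begin{proof}
We may assume that there is an exceptional cycle $\{E_0,E_1\}$. By Lemma \ref{exc}, $E_0$ faces $K_1$ and $E_1$ faces $K_0$. So the closed arcs $A_i=\TT\sm E_i\supset I_i$ have disjoint interiors.

We claim that $|A_0|+|A_1|<1$. Otherwise the arcs have the same endpoints $a,b$, and for each of these angles one broken ray lands at $z_0$ and the other at $z_1$. Let $s_a\geq s_b$ be the potentials at which the two field lines first crash. Rays with distinct periodic angles are disjoint. So the four tails below the crash points, together with $z_0$ and $z_1$, form a Jordan curve on which $G\leq s_a$. By the maximum principle, $G<s_a$ inside this curve. Then $R_a^+$ and $R_a^-$ enter the same component of $\{G<s_a\}$, contrary to (R3).

Write $D|A_i|=|A_{i+1}|+n_i$, where the $n_i$ are integers. By the claim,
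$$
n_0+n_1=(D-1)(|A_0|+|A_1|)\leq D-2.
$$
Let $M_i$ be the number of major gaps of $I_i$ other than $E_i$. An angle of $I_{i+1}$ chosen as in (a) above has exactly $n_i+1$ preimages in $A_i$. Of these, $d_i$ lie in $I_i$ and at least one lies in each of the $M_i$ major gaps. Thus $M_i\leq n_i-(d_i-1)$. Every fate other than the exceptional cycle accounts for one of these major gaps, so $g-1\leq M_0+M_1\leq\Delta-1$.
\end{proof}

\subsection{Small Julia sets that touch}

\begin{lemma}\label{common}
Let $E_s$ be a shortest gap of the exceptional cycle, facing the cluster $X$. Then the points $z_j$ with $K_j\subset X$ coincide, and so do the corresponding arcs $E_j$.
\end{lemma}

\begin{proof}
All indices $j,j',l$ below refer to sets in $X$. Let $\Gamma_j$ consist of $z_j$ and the two rays bounding $E_j$. Let $W_j$ be the closed region bounded by $\Gamma_j$ on the side opposite to $E_j$. Landing points of rays of $\cI_j$ are dense in $\bd K_j$ by (R4), and none of these rays lies in $E_j$. Hence $K_j\subset W_j$. By Lemma \ref{exc}, every $W_j$ misses $K_s$. If $z_j\neq z_{j'}$, then $\Gamma_j\cap\Gamma_{j'}=\es$, so $W_j$ and $W_{j'}$ are disjoint or strictly nested.

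Suppose $K_j$ meets $K_{j'}$ and $z_j\neq z_{j'}$. Then the regions are nested, say $W_{j'}\subsetneq W_j$. The continuum $K_j$ meets $W_{j'}$ and contains $z_j\notin W_{j'}$, so it contains $z_{j'}$. Put $\delta=j'-j$. Since $P$ is injective on periodic points, iterating $P^{\circ p}$ gives $z_{l+\delta}\in K_l\sm\{z_l\}$ for every $l$. Hence $\Gamma_{l+\delta}$ lies in the interior of $W_l$, and $W_{l+\delta}\subsetneq W_l$ for every $l$. This is impossible, because $\delta$ has finite order in $\ZZ/k\ZZ$.

As $X$ is connected, all the $z_j$ are one point $z$. Every ray landing at $z$ belongs to every $\cI_j$. So each $E_j$ is the arc between consecutive rays landing at $z$ which contains the rays of $\cI_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{fates}, Corollary \ref{gbound} and Lemma \ref{two}, we only have to exclude a fiber $F$ with $\Delta+2$ elements when $q\geq2$ and $\Delta\geq1$. If there is one, then $g=\Delta+1$, there is an exceptional cycle, and the gaps of $F$ have all possible fates. Let $n_t$ be the number of taut gaps and $n_c$ the number of non-exceptional cycles, so that $n_t+n_c=\Delta$.

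Take $X$ and $z$ as in Lemma \ref{common} and its proof, and fix $K_j\subset X$. Some forward image $F^*$ of $F$ is a periodic fiber of $\cI_j$ that contains $E_j$ and a gap of every other cycle. Both $F^*$ and the fiber $\sigma^{\circ p}(F^*)$ of $\cI_{j+p}$ are runs of consecutive rays landing at $z$. The map $\sigma^{\circ p}$ is an order-preserving bijection between them, and it fixes the endpoints of $E_j=E_{j+p}$. So it fixes every angle of $F^*$. The lengths along each cycle of gaps therefore have period $p$, and each non-exceptional cycle contains at least $q$ narrow gaps. Proposition \ref{count} gives $n_t+qn_c\leq\Delta$. Hence $n_c=0$ and $n_t=\Delta$.

The rays of each fiber $F_n=\sigma^{\circ n}(F)$ land at a common point $w_n$, and every taut gap lies in some $F_n$. The partners bounding such a gap join at an escaping critical point of $P$, whose critical value lies on a smooth ray of $F_{n+1}$. Different taut gaps of the same $F_n$ give different rays. If taut gaps of $F_n$ and $F_{n'}$ with $n<n'$ gave the same ray, then $w_{n+1}=w_{n'+1}$, and $w_{n'}$ would be a periodic point in the orbit of $z$. By (R4) the rays of $F_{n'}$ would all be periodic, and could not bound a taut gap.

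Distinct smooth rays are disjoint, so $P$ has at least $\Delta$ escaping critical points. By \eqref{delta}, $\Delta\geq q\Delta$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{sec:C}

\subsection{Renormalizations from Hubbard trees}

We recall Poirier's theorem \cite{Po} in the form we need. Take a finite planar tree, a self-map of its vertex set sending adjacent vertices to distinct vertices, and local degrees $\delta(v)\geq1$, not all equal to $1$. Extend the map over each edge as a homeomorphism onto a path. Space the edges at each vertex at equal angles, and assume that the map multiplies angles at $v$ by $\delta(v)$. A vertex is of \emph{Julia type} if its orbit does not end in a cycle containing a vertex with $\delta>1$. Assume that any two adjacent vertices of Julia type are eventually mapped to vertices more than one edge apart. Then the tree is realized by a postcritically finite polynomial of degree $1+\sum(\delta(v)-1)$. At a periodic vertex of Julia type, exactly one ray lands between each two consecutive edges, and these rays are permuted like the corners they occupy.

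\begin{lemma}\label{restr}
Let $P$ realize such a tree. Let $z$ be a vertex of Julia type, of period $p$ dividing $k$, which is not a critical value of $P^{\circ k}$. Let $Y$ be the union of $e\geq1$ consecutive edges among the $n>e$ edges at $z$. Assume that each edge of $Y$ is mapped onto itself by $P^{\circ k}$, and that its other end, its \emph{tip}, is an endpoint of the tree and a critical point of $P^{\circ k}$. Then $P^{\circ k}$ has a polynomial-like restriction with connected filled Julia set $K\supset Y$ such that:
\begin{itemize}
\item[(i)] the only vertices in $K$ are $z$ and the tips of $Y$;
\item[(ii)] $K_i$ meets $K_j$ if and only if $i\equiv j\pmod p$;
\item[(iii)] some periodic fiber contains $n-e+1$ rays landing at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
The two rays on either side of $Y$ are fixed by $P^{\circ k}$. Together with $z$ they bound a domain $W\supset Y\sm\{z\}$ which misses the rest of the tree. The only critical values of $P^{\circ k}$ in $\ov W$ are the tips of $Y$. Let $W'\subset W$ be the component of $P^{-k}(W)$ adjacent to $\bd W$. It contains $Y\sm\{z\}$, and its boundary consists of $\bd W$ and of other preimages of $\bd W$, which lie in $W$.

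Cut $W$ off at an equipotential, and thicken it by a small disk around the repelling point $z$ and by thin strips along the two rays, as in \cite[\S1]{M2}. This gives a disk $V$, with no further critical values, such that the component $U$ of $P^{-k}(V)$ containing $Y$ is compactly contained in $V$. The critical values of $f=P^{\circ k}:U\to V$ are fixed points of $f$, so its filled Julia set $K$ is connected. The disk $V\cap W$ contains all these critical values, so its preimage under $f$ is connected and lies in $W'$. Hence the iterated preimages of $z$, which are dense in $\bd K$, lie in $\ov W$. It follows that $K\subset W\cup\{z\}$, which gives (i).

If $i\equiv j\pmod p$, both $K_i$ and $K_j$ contain $P^{\circ i}(z)$. Suppose $K_j$ meets $K_0$ with $0<j<k$ and $j\not\equiv0\pmod p$. The continuum $K_j$ contains $P^{\circ j}(z)\notin\ov W$, so it passes through $z$. Then $P^{\circ(k-j)}(z)\in K_0$, contrary to (i). This proves (ii).

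The rays of $\cI$ outside $W$ are the $n-e+1$ rays landing at $z$ from outside $W$. So the closed arc of angles complementary to $W$ contains only finitely many points of $I$. Since $\Pi$ is monotone and onto, it is constant on them. This proves (iii).
\end{proof}

In both constructions below, a critical point whose orbit contains a tip of $Y$ is periodic. By (i), the critical points in $K_i$ are then exactly the critical vertices among the images of the tips under $P^{\circ i}$.

\subsection{The case $q\geq2$}

Take vertices $z_j$ for $j\in\ZZ/p\ZZ$, and $x_i^r$ for $i\in\ZZ/k\ZZ$ and $1\leq r\leq D-1$, with the dynamics $z_j\mapsto z_{j+1}$ and $x^r_i\mapsto x^r_{i+1}$. Join $x_i^r$ to $z_{i\bmod p}$. For $0\leq j<p$, arrange the $q(D-1)$ edges at $z_j$ in the cyclic order
$$
x_j^1,\ldots,x_j^{D-1},\ x_{j+p}^1,\ldots,x_{j+p}^{D-1},\ \ldots,\ x^1_{j+k-p},\ldots,x_{j+k-p}^{D-1}.
$$
For each $r$ choose an index $i(r)$ and give $x^r_{i(r)}$ local degree $2$. All other degrees are $1$. If $p\geq2$, we require $i(D-1)=k-1$, and we connect the $p$ stars by joining a fixed vertex $\alpha$ to $x^{D-1}_{k-p},\ldots,x_{k-1}^{D-1}$, in this cyclic order.

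The map preserves the cyclic order at the $z_j$ and rotates the edges at $\alpha$. When $p\geq2$, it folds the two edges at $x^{D-1}_{k-1}$ onto the single edge at $x_0^{D-1}$, which is an endpoint because $q\geq2$. No edge joins two vertices of Julia type. So the tree is realized by a polynomial of degree $D$.

Only the last edge at $z_0$ can fail to end at an endpoint of the tree. We can thus apply Lemma \ref{restr} to $z=z_0$ and the first $e$ edges. The sets $K_0,K_p,\ldots,K_{k-p}$ are distinct, because $P^{\circ p}$ rotates the edges at $z_0$ with order $q$, and no non-trivial rotation preserves a proper run of edges. So the period is $k$ and the cluster size is $q$. The cycle of each tip contains one simple critical point, so $\sum(d_i-1)=e$. Lemma \ref{restr}(iii) gives a fiber with $q(D-1)-e+1=\Delta+1$ rays.

If $e\leq D-1$, the tips are $x_0^1,\ldots,x_0^e$, and $d_i-1=\#\{r\leq e:i(r)=i\}$. This can be any sequence with sum $e$, except that for $e=D-1$ and $p\geq2$ we need $d_{k-1}\geq2$. In that case we realize a suitable cyclic shift of the given sequence and replace $K$ by the appropriate $K_j$. A periodic fiber keeps its cardinality along the cycle.

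\subsection{The case $q=1$}\label{qone}

Let the $d_i$ be given, with $m=\Delta\geq1$. Put $b=1$ if $k\leq2$ and $b=2$ if $k\geq3$. We start from the Hubbard tree of a quadratic polynomial, with a marked cycle $z_0,\ldots,z_{k-1}$ chosen as follows.
\begin{itemize}
\item For $k=1$, take $z^2-2$ and $z_0=2$.
\item For $k=2$, take $z^2+\sqrt{-1}$ and $z_0=-\sqrt{-1}$.
\item For $k\geq3$, take $z^2-2$ and the real cycle with sign sequence $(-,-,+,\ldots,+)$. It has period $k$ and positive multiplier.
\end{itemize}
In each case there are $b$ edges at $z_0$, and the $k$-th iterate fixes their germs. Denote the critical point by $\omega_1$. We note for later use that
\begin{equation}\label{sep}
\text{if }0<j<k,\text{ then }\omega_1\text{ separates }z_n\text{ from }z_{n+j}\text{ in the tree, for some }n.
\end{equation}
For $k=2$ the critical point lies between the two points of the cycle. For $k\geq3$ the sign sequence differs from its shifts.

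The corners of the tree at the points $z_i$ form $b$ cycles of length $k$. Choose one cycle, and insert $m$ new branches, in the same order, into each of its corners. The first branch at $z_i$ is an edge $[z_i,x_i]$, where $x_i\mapsto x_{i+1}$ with local degree $d_i$. For $2\leq r\leq m$ and $1\leq i\leq k$, the $r$-th branch at $z_i$ is an arc $[z_i,y_i^r]$, where $z_k=z_0$. We subdivide $[z_0,y_k^r]$ by a vertex $\omega_r$ of local degree $2$ and set
$$
\omega_r\mapsto y_1^r\mapsto\cdots\mapsto y_k^r\mapsto z_1.
$$

The angle condition holds: the cyclic order at the $z_i$ is preserved, all other vertices mapping to the $z_i$ are endpoints, and each $\omega_r$ folds two edges onto an endpoint. The old edges satisfy the expansion condition because they come from a polynomial. Each new edge between vertices of Julia type is eventually mapped onto some $[z_0,y_k^r]$, which consists of two edges. So the tree is realized by a polynomial $P_0$ of degree $1+m+\sum(d_i-1)=D$.

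The point $z_0$ is not among the first $k$ images of any critical point, so it is not a critical value of $P_0^{\circ k}$. Lemma \ref{restr}, with $Y=[z_0,x_0]$, gives a renormalization of period $k$ with $q=1$ and degrees $d_i$. All the $m+b$ rays landing at $z_0$ lie in one fiber. In view of Theorem \ref{B}, this completes the proof of Theorem \ref{C}. \qed

\section{Proof of Theorem \ref{D}}\label{sec:D}

A non-degenerate periodic component of $K_P$ is the filled Julia set of a renormalization \cite[\S3.1]{PZ1} with $q=1$, so the upper bound is a case of Theorem \ref{B}. To attain it, we first disconnect the example of \S\ref{qone} and then change its hybrid class.

\subsection{Disconnecting the Julia set}

Consider the monic centered polynomials of degree $D$ with marked critical points: one of multiplicity $d_i-1$, called $x_i$, for each of the $n_0$ indices with $d_i\geq2$, and $m$ simple ones $\omega_1,\ldots,\omega_m$. They form a space $\CC^{n_0+m}$ containing $P_0$.

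For each $r$, choose an angle $\theta_r$ whose ray lands at $P_0(\omega_r)$. This point is eventually mapped to a repelling cycle, and its orbit contains no critical point. We use the stability of such rays \cite{DH1}, \cite[Appendix B]{GM}. For $P$ near $P_0$, the ray $R^P_{\theta_r}$ is smooth and lands at the continuation $R^P_{\theta_r}(0)$ of $P_0(\omega_r)$. The point $R^P_{\theta_r}(s)$ is holomorphic in $P$ and continuous in $(P,s)$ for $s\geq0$. The same is true of the rays landing at the points $z_i$.

For $s\geq0$ we impose $n_0+m$ holomorphic equations on $P$. The first $n_0$ say that each critical $x_i$ is mapped to the next one in the same number of steps as for $P_0$. The others are
$$
P(\omega_r)=R^P_{\theta_r}(s),\qquad 1\leq r\leq m.
$$
For $s=0$, the solutions near $P_0$ satisfy fixed algebraic relations which make all critical orbits finite. The algebraic set defined by these relations lies in the bounded connectedness locus, so it is finite. Thus $P_0$ is an isolated solution. An isolated zero of a holomorphic map between spaces of equal dimension has positive local degree, so there are solutions $P_s\to P_0$ as $s\to0$. Fix a small $s>0$ and put $P=P_s$. All the $\omega_r$ escape under $P$.

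The polynomial-like restriction $f$ of degree $d$ persists, and has a fixed point $x_0$ of local degree $d$. So its filled Julia set $K$ is a closed Jordan disk, the closure of the immediate basin of $x_0$. It contains the continuation of the fixed point $z_0$. The $m+b$ smooth rays landing there converge to the same prime end of $K$.

We check that $K$ is a component of period $k$. Let $\theta',\theta''$ be the preimages of $\theta_1$ whose rays land at $\omega_1$ for $P_0$. These rays separate the two edges at $\omega_1$. For $P$, the field lines at these angles follow the old rays into a small disk around $\omega_1$, on which $P$ has degree $2$. Inside this disk they continue as lifts of $R^P_{\theta_1}([s,\infty[)$, so both crash into $\omega_1$. They form a curve in the basin of infinity which separates the plane. By \eqref{sep}, for each $0<j<k$ this curve separates the rays landing at some $z_n$ from those landing at $z_{n+j}$. Hence $z_0$ and $z_j$ lie in different components of $K_P$.

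The component $K'$ containing $K$ therefore has period $k$, and the $x_i$ are the only critical points in its cycle. So $K'$ is also the closure of the immediate basin of $x_0$, and $K'=K$. This proves the theorem for $Q(z)=z^d$.

\subsection{Changing the hybrid class}

We use a quasiconformal surgery in the style of \cite{DH2} and \cite[\S7]{PZ1}. Let $g_i$ be the Green's function of the cyclic permutation of $Q_{k-1}\circ\cdots\circ Q_0$ that applies $Q_i$ first. Then $g_{i+1}\circ Q_i=d_ig_i$, and $g_i$ vanishes at the critical points of $Q_i$. Choose $\rho_i>0$ with $\rho_{i+1}=d_id^{-1/k}\rho_i$. The Jordan domains $B_i=\{g_i<\rho_i\}$ then satisfy $Q_i^{-1}(B_{i+1})\Subset B_i$.

Choose a small regular value $t>0$ of $G$, below the potentials of the $\omega_r$, such that the components $V_i\supset K_i$ of $\{G<t\}$ are distinct. The map $P:V_i\to P(V_i)\Supset V_{i+1}$ has degree $d_i$. Take conformal maps $\phi_i:B_i\to V_i$. Leave $P$ unchanged outside the $V_i$, and replace it by $\phi_{i+1}\circ Q_i\circ\phi_i^{-1}$ on $\phi_i(Q_i^{-1}(B_{i+1}))$. On the remaining annulus in $V_i$, interpolate by a smooth covering of degree $d_i$ onto $P(V_i)\sm V_{i+1}$. The target annulus contains finitely many components of $\{G\leq t\}$, which are disjoint closed disks. After an isotopy, we may assume that the covering is conformal over these disks.

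The new map is quasiregular, and it fails to be holomorphic only on a set which it sends into the forward invariant set $\{G\geq t\}$. So each orbit picks up distortion at most once. The measurable Riemann mapping theorem gives a conjugacy $\psi$, conformal on $\{G>t\}$ and tangent to the identity at $\infty$, to a monic polynomial $\hat P$ of degree $D$. It matches potentials and field lines above the level $t$. By construction, $\hat P^{\circ k}$ has a polynomial-like restriction hybrid equivalent to $Q$. Its filled Julia set $\hat K$ is the set of points whose $n$-th image lies in $\psi(V_n)$ for all $n\geq0$. This set is an intersection of nested disks bounded by equipotentials, so it is a component of $K_{\hat P}$, with period $k$ and degrees $d_i$.

The escaping critical points of $\hat P$ are the $\psi(\omega_r)$, so by (R1) the set $\cN$ is the same for $P$ and $\hat P$. An angle $\theta\notin\cN$ belongs to $I$ if and only if the ray at angle $\sigma^{\circ n}(\theta)$ enters $V_n$ for every $n\geq0$. The same description holds for the set $\hat I$ of $\hat K$, with $\psi(V_n)$ in place of $V_n$. It involves only the field lines above the level $t$, so $\hat I\sm\cN=I\sm\cN$.

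The $m+b$ smooth angles found above therefore belong to $\hat I$, and the arc they span contains only countably many points of $\hat I$. The semiconjugacy of $\hat K$ is monotone and onto, so it is constant on these points. Thus $\hat K$ has a fiber of $m+b$ smooth rays. \qed

\end{document}
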